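\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Summation of the analytic continuation corrections\\
to the $\tau$-lepton decay beyond perturbation theory}

\vspace{0.4in}
{\bf Abstract}
\end{center}
\noindent
The regular corrections generated by the continuation from spacelike to
timelike momenta are shown to form a convergent series for the exact
Adler function, at any value of the coupling. The sum is the physical
moment of the spectral density, and no quark-hadron duality is assumed.
For the $\tau$-lepton width the remainder is found with its sharp
constant. A rearranged sum is constructed which has the smallest possible
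asymptotic error and converges also in the presence of Landau
singularities.

\vskip 1cm

The hadronic width of the $\tau$-lepton provides one of the most accurate
low energy tests of QCD~\cite{BNP}. The theory supplies the current
correlator at spacelike momenta, while the width is an integral over
timelike ones, and the passage between the two regions produces large
corrections. Pivovarov~\cite{P} summed them to all orders of perturbation
theory by running the coupling along a circle in the complex plane (see
also ref.~\cite{LDP}).

The input of this contour technique is now known to five
loops~\cite{five}, and its limits are better understood. The expansion of
the summed corrections in the coupling has a finite radius of
convergence, which falls to $\alpha_s=0.299$ at four loops~\cite{GKP}.
The analogous expansion of the spectral density is restricted to
$s>e^\pi\Lambda^2$~\cite{N}. Infrared renormalons make the contour
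improved series inconsistent with the operator product
expansion~\cite{HR}, and they are treated by subtraction~\cite{RF} or by
a conformal mapping of the Borel plane~\cite{CF}. All these results
concern approximations to the correlator. The approximations are
continued up to the physical cut, where they fail~\cite{PQW}, and the
part missed there, the duality violation, is neglected or
modelled~\cite{CGP}.

In this note we carry out the summation for the exact correlator, using
only the dispersion relation. We prove convergence to the physical
moments, find the remainder, and determine the best possible way of using
a given number of terms. The contour result of ref.~\cite{P} is recovered
as a particular case.

We use the normalization of ref.~\cite{P} and set $m_\tau=1$. The reduced
Adler function is
\be\label{KL}
d(Q^2)=Q^2\int_0^\infty\frac{r(s)\,ds}{(s+Q^2)^2},\qquad
\|r\|\equiv\int_0^\infty\frac{|r(s)|\,ds}{(1+s)^2}<\infty .
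\ee
Here $r(s)$ is the full spectral density, with its thresholds and
resonances, and it may contain $\delta$-functions. In QCD positivity
reads $1+4r\ge0$ and gives $\|r\|\le d(1)+1/2$. For a polynomial weight
$w$ we define
\be\label{mom}
I_w=\int_0^1w(s)r(s)\,ds .
\ee
The weights $s^l$ give the moments $r_l$ of ref.~\cite{P}. The weight
$w_\tau=2(1-s)^2(1+2s)$ gives the strong correction $r_H$ to the width.

Put $Q^2=e^t$, $W(x)=\int_x^1w(s)ds$ and $V(t)=W(-e^t)$, so that
$V(\pm i\pi)=0$. The contour formula for the moment is
\be\label{cont}
I_w[d]=\frac1{2\pi i}\int_{-i\pi}^{i\pi}V(t)\,d(e^t)\,dt .
\ee
A formal expansion in powers of $t$ turns it into the series of regular
corrections
\be\label{ser}
\sum_{k=0}^\infty\kappa_kd_k,\qquad
d_k=\frac{\partial^kd(e^t)}{\partial t^k}\bigg|_{t=0},\qquad
\kappa_k=\frac1{2\pi i\,k!}\int_{-i\pi}^{i\pi}V(t)\,t^kdt .
\ee
For the width, $V=(1+e^t)^3(1-e^t)$ and
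\be\label{K}
K(z)=\sum_k\kappa_kz^k=\frac{12\sin\pi z}{\pi z(z+1)(z+3)(z+4)} .
\ee
The first coefficients are listed in Table~1. In perturbation theory
$d=h+a_1h^2+a_2h^3+\ldots$, where $h=\alpha_s/4\pi$ and
$\partial_th=-\beta_0h^2-\beta_1h^3-\ldots$. Expanding (\ref{ser}) in $h$
then gives the usual fixed order expression
\[
h+h^2\Big(a_1+\frac{19}{12}\beta_0\Big)
+h^3\Big(a_2+\frac{19}{12}(\beta_1+2\beta_0a_1)
+\beta_0^2\Big(\frac{265}{72}-\frac{\pi^2}3\Big)\Big)+\ldots
\]
We do not make this expansion, and we keep the $d_k$ exact. Each of them
is a scheme independent observable at one spacelike point. A pure power
term $Q^{-2p}$ in $d$ contributes $K(-p)$ to the sum. This is the weight
prescribed by the operator product expansion; in particular $K(-2)=0$.

Derivative series of this kind are old. For $r(s)$ itself the formal
series appears in ref.~\cite{Bj}. Paley and Wiener used an equivalent one
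to invert the Stieltjes transform of square integrable functions in the
mean (see refs.~\cite{PW,Wi}). The difficulty is that eq.~(\ref{KL})
guarantees only the radius $\pi$ for the Taylor series in $t$, so the
ends of the contour lie on the boundary of the disc of convergence.
Denote the remainder by $R_N=I_w-\sum_{k<N}\kappa_kd_k$, $N\ge1$. Below,
$C$ stands for constants that depend only on the weight.

\medskip\noindent
(A) {\it Let $r$ obey eq.~(\ref{KL}) and have no $\delta$-function
exactly at $s=m_\tau^2$. Then the series (\ref{ser}) converges to the
moment (\ref{mom}) for every polynomial $w$. For $w=w_\tau$ such a
$\delta$-function is allowed, the convergence is absolute, and
$|R_N|\le C\|r\|/N^2$.}
\medskip

A term $\delta(s)$ in $r$ gives $d=e^{-t}$, for which the series
converges factorially to $w(0)$, so we may omit it. With $s=e^\sigma$,
eq.~(\ref{KL}) becomes $d=\int g(t-\sigma)\,r\,d\sigma$ and
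$\|r\|=\int g(\sigma)|r|\,d\sigma$, where
\be\label{g}
g(t-\sigma)=\frac1{4\cosh^2\frac{t-\sigma}2}
=-\sum_j\frac1{(\zeta_j-t)^2},\qquad\zeta_j=\sigma+i\pi j ,
\ee
and $j$ runs over all odd integers. For $\sigma\ne0$ the residue theorem
in the variable $Q^2$ gives
\be\label{res}
\frac1{2\pi i}\int_{-i\pi}^{i\pi}V(t)\,g(t-\sigma)\,dt
=\theta(-\sigma)\,e^\sigma w(e^\sigma).
\ee
By definition, $R_N=\int E_N\,r\,d\sigma$ with
\be\label{Edef}
E_N(\sigma)=\theta(-\sigma)e^\sigma w(e^\sigma)
-\sum_{k<N}\kappa_k\,g^{(k)}(-\sigma).
\ee
The function $(\zeta-t)^{-2}$ differs from its Taylor polynomial of
degree $N-1$ by $\partial_t[(t/\zeta)^{N+1}/(\zeta-t)]$. We insert this
into eqs.~(\ref{g}) and (\ref{res}) and integrate by parts. The boundary
terms vanish, and for $\sigma\ne0$ we obtain the exact formula
\be\label{E}
E_N(\sigma)=\sum_j\frac1{2\pi i}\int_{-i\pi}^{i\pi}V'(t)
\Big(\frac t{\zeta_j}\Big)^{N+1}\frac{dt}{\zeta_j-t}.
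\ee

On the contour write $t=i\phi$ and $\psi=\pi-|\phi|$. In general
$|V|\le C\psi$, and for the width $|V|\le2\psi^3$. Hence
\be\label{kb}
|\kappa_k|\le\frac{C\pi^k}{(k+2)!}\quad\mbox{in general},\qquad
|\kappa_k|\le\frac{12\pi^{k+3}}{(k+4)!}\quad\mbox{for }w_\tau .
\ee
We also have, for all real $\sigma$,
\be\label{gb}
|g^{(k)}(\sigma)|\le C\,(k+1)!\,\pi^{-k}g(\sigma).
\ee
For $|\sigma|\le3\pi$ this follows from the partial fractions (\ref{g}).
For $|\sigma|\ge3\pi$ the function $g(t-\sigma)$ is analytic and bounded
by $Cg(\sigma)$ in the disc $|t|\le2\pi$. Cauchy's inequalities then give
both (\ref{gb}) and $|E_N|\le C\,2^{-N}g(\sigma)$.

In eq.~(\ref{E}) we have $|\zeta_j-t|\ge|\sigma|$ and
$|\zeta_j|\ge\pi|j|$, so $|E_N|\le C/(N|\sigma|)$. Thus $E_N\to0$ for
$\sigma\ne0$, and $E_N$ is uniformly bounded for $|\sigma|\ge1/N$. By
(\ref{kb}) and (\ref{gb}) the derivative of the sum in eq.~(\ref{Edef})
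is at most $CN$, so $E_N$ is uniformly bounded for $|\sigma|\le1/N$ as
well. Altogether $|E_N|\le Cg$ everywhere, and $R_N\to0$ by dominated
convergence. For the width, the $k$-th term in eq.~(\ref{Edef}) is at
most $Cg/(k+1)^3$. The series of kernels therefore converges uniformly,
and by continuity $E_N(0)\to0$ too. Summing its tail gives
$|E_N|\le Cg/N^2$, which completes the proof of (A).

The rate is governed by the behaviour of $r$ near $m_\tau^2$, as in the
Fatou--Riesz theorem on power series. If $r$ vanishes for
$|\sigma|<\delta$, then $d$ is analytic for $|t|^2<\pi^2+\delta^2$ and
the series converges geometrically. If $r$ has $p$ continuous derivatives
near $m_\tau^2$, we split off this neighbourhood with a smooth cutoff and
move $p$ derivatives in $d_k$ from $g$ to $r$. Then (\ref{kb}) and
(\ref{gb}) give $R_N=O(N^{-2-p})$ for the width.

The spectral density itself is recovered as well:
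\be\label{loc}
r(s)=\sum_{k=0}^\infty\frac{(-\pi^2)^k}{(2k+1)!}\,
\partial_t^{2k}d(e^t)\Big|_{t=\ln s}
\ee
for almost every $s$ in any closed interval $0<s_1\le s\le s_2$ on which
$r$ is square integrable. The part of $r$ outside the interval gives a
geometrically convergent series at interior points. Its sum is zero by
eq.~(\ref{res}) with $V=1$, $w=0$. For the part inside we use the Fourier
transform of $g$, which is $\pi\omega/\sinh\pi\omega$. The first $N$
terms multiply the Fourier transform of $r(e^\sigma)$ by
\[
\chi_N(\omega)=\frac1{\sinh\pi\omega}
\sum_{k<N}\frac{(\pi\omega)^{2k+1}}{(2k+1)!}.
\]
This function decreases from 1 to 0 on $\omega>0$, because every omitted
power is higher than every retained one. The partial sum is thus an
average of the Fourier integrals of $r$ cut at $\pm\omega$, taken with
the probability measure $-d\chi_N(\omega)$. This measure moves to
infinity with $N$. By Carleson's theorem~\cite{Ca} the cut Fourier
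integrals of a square integrable function converge to it almost
everywhere, and eq.~(\ref{loc}) follows.

From now on $w=w_\tau$. For a bounded density the remainder can be found
sharply.

\medskip\noindent
(B) {\it If $|r|\le M$, then for every $N\ge1$
\be\label{B1}
|R_N|\le\frac{12\pi^2M\,[\ln(N+1)+9]}{(N+2)(N+3)(N+4)} ,
\ee
and the largest remainder in this class is}
\be\label{B2}
\sup_{|r|\le M}|R_N|=M\,\frac{24\pi\ln N+O(1)}{N^3}.
\ee

The supremum equals $M\int|E_N|d\sigma$. Put $n=N+1$ and write
$E_N=2\re\sum_jT_j$, where $T_j$ is the part of the $j$-th term of
eq.~(\ref{E}) with $0<\phi<\pi$. Since $V'=2e^t(1+e^t)^2(1-2e^t)$, we
have $|V'|\le6\psi^2$. With $\sigma=\pi x$ and $\psi=\pi\epsilon$,
\[
\int|T_j|\,d\sigma\le3\pi^2\int_0^1\epsilon^2(1-\epsilon)^nJ_j\,d\epsilon,
\qquad
J_j=\int_{-\infty}^\infty
\frac{(x^2+j^2)^{-n/2}\,dx}{\sqrt{x^2+(j-1+\epsilon)^2}} .
\]
For $j\ne1$ we replace $n$ by 2 and drop $x^2$ under the root. This gives
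$J_j\le\pi/[j(j-1)]$ for $j\ge3$ and $J_j\le\pi/j^2$ for $j\le-1$, so
\[
\sum_{j\ne1}J_j\le\pi(1-\ln2+\pi^2/8)<5 .
\]
For $j=1$ we use $(1+x^2)^{n/2}\ge1+x^2/a^2$ with $a^2=2/n$, and we split
the integral at $|x|=a$. The result is
$J_1\le2\ln(1+2a/\epsilon)+\ln2$. The weight $\epsilon^2(1-\epsilon)^n$
has the integral $2/[(n+1)(n+2)(n+3)]$, and the mean of $1/\epsilon$ with
this weight is $(n+3)/2$. By concavity of the logarithm, the mean of
$J_1$ is at most $2\ln(1+a(n+3))+\ln2\le\ln(36n)$. Since $5+\ln36<9$,
this proves (\ref{B1}).

The same estimate shows that the terms with $j\ne1$ contribute
$O(n^{-3})$ to $\int|E_N|d\sigma$. The remaining term is
\[
T_1=\frac1{2\pi}\Big(1-\frac{i\sigma}\pi\Big)^{-n}
\int_0^\pi\big(6\psi^2+O(\psi^3)\big)\Big(1-\frac\psi\pi\Big)^n
\frac{d\psi}{\sigma+i\psi}.
\]
It obeys $|T_1|\le Cn^{-2}$ and
$|T_1|\le Cn^{-3}|\sigma|^{-1}(1+n\sigma^2)^{-1}$. Hence the regions
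$|\sigma|<1/n$ and $|\sigma|>n^{-1/2}$ also contribute $O(n^{-3})$.
Between them we use $(\sigma+i\psi)^{-1}=\sigma^{-1}+O(\psi/\sigma^2)$
and $(1-i\sigma/\pi)^{-n}=e^{in\sigma/\pi}(1+O(n\sigma^2))$ to get
\[
2\re T_1=\frac{12\pi^2}{n^3}\,\frac{\cos(n\sigma/\pi)}\sigma
+O\Big(\frac1{n^4\sigma^2}+\frac{|\sigma|}{n^2}\Big).
\]
The error term integrates to $O(n^{-3})$. The mean of $|\cos|$ is
$2/\pi$, so each sign of $\sigma$ contributes
$12\pi^2n^{-3}[\pi^{-1}\ln n+O(1)]$. This proves (\ref{B2}).

Both the choice of the scale and the correct analyticity are essential
for these results.

\medskip\noindent
(C) {\it If the expansion is made at any real scale $\mu\ne m_\tau$, it
diverges for some density with $0\le r\le1$. At $\mu=m_\tau$ it diverges
for every function $d$ whose Taylor series in $t$ has radius less than
$\pi$.}
\medskip

Let $L=\ln\mu^2$. The coefficients $\kappa_k(L)$ are given by
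eq.~(\ref{ser}) with $t^k$ replaced by $(t-L)^k$. At $t=\pm i\pi$ we have
$V=V'=V''=0$, $V'''=-12$ and $V''''=-96$. Repeated integration by parts
gives, with $z=i\pi-L$,
\be\label{kas}
\pi\kappa_k(L)=\frac{12\im z^{k+4}}{(k+4)!}-\frac{96\im z^{k+5}}{(k+5)!}
+O\Big(\frac{|z|^k}{(k+6)!}\Big).
\ee
Take $L\ne0$ and $r=\theta(s-\mu^2)$. Then $\partial_td=g(t-L)$, and by
eq.~(\ref{g}) the $k$-th derivative of $d$ at $t=L$ has modulus at least
$2k!/\pi^{k+1}$ for odd $k$. Since $\sin(2\arg z)\ne0$, the numbers
$\sin((k+4)\arg z)$ do not tend to zero along odd $k$. A subsequence of
the terms therefore grows like $(|z|/\pi)^k/k^4$, with $|z|>\pi$. For
$L=0$ exactly one of the first two terms in eq.~(\ref{kas}) is nonzero,
so $|k!\,\kappa_k|^{1/k}\to\pi$. The root test gives the second
assertion.

In particular, convergence for all values of the lepton mass forces $d$
to be analytic in the whole cut plane. A perturbative $d$ with a Landau
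singularity at $Q^2=\Lambda_L^2$ gives a divergent series when
$m_\tau^2<e^\pi\Lambda_L^2$. By (A), this restriction disappears in the
exact theory.

We now rearrange the terms so that one summation covers both the exact
and the perturbative function. Fix $0\le\lambda<1$ and let $G_\lambda$ be
the region $|Q^2|>\lambda^2$, $|\arg Q^2|<\pi$. Let ${\cal A}_\lambda(M)$
be the class of functions $d$ that are analytic in $G_\lambda$, are real
on the positive axis, and obey
\[
|\im P|\le\pi M\ \mbox{ in }G_\lambda,\qquad
P(Q^2)=\int_1^{Q^2}d(\xi)\frac{d\xi}\xi .
\]
The class contains every exact function (\ref{KL}) with $|r|\le M$. It
also contains every real analytic approximation with $|d|\le M$ in
$G_\lambda$, as is seen by integrating along arcs.

Truncated perturbation theory is included at every positive value of
$h(m_\tau^2)$. For three flavours the five known $\overline{\rm MS}$
coefficients $\beta_i$ are positive~\cite{five}. Hence
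$(-\partial_t)^kh\ge0$ for all $k$ and $t>\ln\Lambda_L^2$. By Bernstein's
theorem~\cite{Wi}, a function with this property is the Laplace transform
of a positive measure. So $h$ is analytic for $\re t>\ln\Lambda_L^2$,
with $|h(t)|\le h(\re t)$, and any $\lambda$ between $\Lambda_L$ and
$m_\tau$ will do. Finitely many power corrections may be added.

The variable $X=Q^2-2\lambda^2+\lambda^4/Q^2$ maps $G_\lambda$
conformally onto the plane cut along the negative axis. By the Poisson
formula for the bounded harmonic function $\im P$, the class
${\cal A}_\lambda(M)$ consists exactly of the functions with
\be\label{rho}
\frac{dP}{dX}=\int_0^\infty\frac{\rho(S)\,dS}{(S+X)^2},\qquad
|\rho|\le M .
\ee
For $\lambda=0$ we have $\rho=r$. On the contour, $|S+X|$ is bounded
below by a multiple of $\psi(1+S)$, while $|V|\le2\psi^3$. We may
therefore insert eq.~(\ref{rho}) into eq.~(\ref{cont}) and exchange the
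integrals. Write $S=s+2\lambda^2+s'$ with $ss'=\lambda^4$ and
$|s|\ge|s'|$, so that $S+X=(Q^2+s)(Q^2+s')/Q^2$. Integration by parts and
the residue theorem give
\be\label{wt}
I_w[d]=\int_0^\infty\tilde w\,\rho\,dS,\qquad
\tilde w(S)=\frac{\theta(S_0-S)\,s\,w(s)-s'w(s')}{s-s'},
\ee
where $S_0=(1+\lambda^2)^2$. The case $\lambda=0$ confirms that
$I_w[d]=r_H$ for the exact function. For $S<S_0$ the function $\tilde w$
is a polynomial in $S$. For $S\ge S_0$ it is analytic, including at
infinity, where it is $O(S^{-2})$. Its singular part at $S_0$ is
$\theta(S_0-S)\,w(s)\,ds/dS$.

Choose a scale $\mu>\lambda$, put $X_\mu=X(\mu^2)$, and introduce
\[
v=\frac{X-X_\mu}{X+X_\mu},\qquad
y=\cos\vartheta=\frac{X_\mu-S}{X_\mu+S},\qquad
f(y)=\tilde w\,\Big|\frac{dS}{dy}\Big| .
\]
Eq.~(\ref{rho}) becomes $dP/dv=\int_{-1}^1\rho\,dy/(1+vy)^2$, and so
\be\label{Pv}
P=P(\mu^2)+\sum_{k\ge0}(-1)^k\rho_kv^{k+1},\qquad
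\rho_k=\int_{-1}^1y^k\rho\,dy,\qquad I_w[d]=\int_{-1}^1f\rho\,dy .
\ee
The numbers $\rho_0,\ldots,\rho_{N-1}$ are thus related by an invertible
triangular matrix to the value and the first $N-1$ derivatives of $d$ at
$\mu^2$. The function $f$ is smooth on the closed intervals on either
side of the image $y_0=\cos\vartheta_0$ of $S_0$, and $f$, $f'$ are
continuous there. Near this point $w\simeq6(1-s)^2$,
$ds/dS\simeq1/(1-\lambda^4)$ and $dS/d\vartheta=2S/\sin\vartheta$. Hence
the second derivative of $f(\cos\vartheta)\sin\vartheta$ has a jump of
modulus
\be\label{J}
J=\frac{96\gamma^3}{\sin^3\vartheta_0},\qquad
\gamma=\frac{1+\lambda^2}{1-\lambda^2}.
\ee

The summation rule is the following. Fix $\mu$ by
$\mu-\lambda^2/\mu=1+\lambda^2$, so that $y_0=0$. For odd $N\ge5$ let
$b(y)=\sum_{k<N}b_ky^k$ be the polynomial that coincides with $f$ at the
$N$ zeros of $U_N(y)=\sin((N+1)\vartheta)/\sin\vartheta$, and set
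\be\label{opt}
r_H^{(N)}=\sum_{k<N}b_k\rho_k .
\ee
For even $N$ use the preceding odd one. When $\lambda=0$ the ingredients
are simply $\mu=m_\tau$, $v=\tanh(t/2)$ and
$f=16\,\theta(y)\,y^2(3-y)/(1+y)^5$.

\medskip\noindent
(D) {\it The sums (\ref{opt}) converge to $I_w[d]$ throughout
${\cal A}_\lambda(M)$, and
\be\label{D}
\sup_{d\in{\cal A}_\lambda(M)}\big|I_w[d]-r_H^{(N)}\big|
=\frac{4\pi^3\gamma^3M}{N^3}\,(1+o(1)).
\ee
No rule, linear or nonlinear, that uses $d$ and its first $N-1$
derivatives at a fixed spacelike point has a smaller asymptotic error in
this class.}
\medskip

The proof uses the classical sign argument of best approximation in the
mean. The constant for a truncated power is known in that
theory~\cite{Nik}, and we derive it for completeness. With $n=N+1$,
\[
\sgn U_N=\frac4\pi\sum_{j=1,3,\ldots}\frac{\sin jn\vartheta}j .
\]
Since $y^k\sin\vartheta$ is a sine polynomial of degree $k+1$, the
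function $\sgn U_N$ is orthogonal to $y^k$ for $k<N$. The function
$f(\cos\vartheta)\sin\vartheta$ is odd about $0$ and $\pi$, so
integration by parts leaves only the contribution of the jump:
\be\label{sg}
\Big|\int_{-1}^1f\sgn U_N\,dy\Big|
=\frac{4J}{\pi n^3}
\Big|\sum_{j=1,3,\ldots}\frac{\cos jn\vartheta_0}{j^4}\Big|+O(n^{-4}).
\ee
When the distance from $n\vartheta_0$ to a multiple of $\pi$ tends to
zero, the right side is $\pi^3J(1+o(1))/(24n^3)$.

Consider any rule and any fixed $\mu$. The multiples of $\vartheta_0$
return to each neighbourhood of zero modulo $\pi$ with bounded gaps. We
can therefore choose $N'\ge N$, $N'=N+o(N)$, such that
$(N'+1)\vartheta_0\to0$ modulo $\pi$. The two densities
$\rho=\pm M\sgn U_{N'}$ give the same input,
$\rho_0=\ldots=\rho_{N-1}=0$, and opposite values of $I_w[d]$. By
eqs.~(\ref{J}) and (\ref{sg}), the rule errs on one of them by at least
$4\pi^3\gamma^3M(1+o(1))/(N\sin\vartheta_0)^3$. This is the lower bound.

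The largest error of the rule (\ref{opt}) is $M\int|f-b|\,dy$. With
$y_+=y\theta(y)$ we write
\[
f=48\gamma^3y_+^2+c\,y_+^3+f_2 ,
\]
where the constant $c$ is chosen so that $f_2'''$ is Lipschitz, and we
treat the three terms in turn. Let $e(y)$ be the interpolation error of
$y_+^2$. It equals $U_N(y)$ times the sum of the residues of
$z^2/[U_N(z)(z-y)]$ in the half-plane $\re z>0$. Writing this sum as an
integral along the imaginary axis, and using that $U_N$ is odd, we find
\be\label{e}
e(y)=\pm\frac{U_N(y)}\pi\int_0^\infty
\frac{\xi^3\,d\xi}{|U_N(i\xi)|\,(y^2+\xi^2)} ,
\ee
with a sign independent of $y$. Therefore
$\int|e|\,dy=|\int y_+^2\sgn U_N\,dy|$. By eq.~(\ref{sg}) with $J=2$,
$\vartheta_0=\pi/2$ and $n$ even, this equals $\pi^3/(12N^3)+O(N^{-4})$.

The interpolant of $y_+^2$ is $y^2/2$ plus an odd polynomial, so its
degree is at most $N-2$. The interpolation error of $y_+^3$ is thus
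$ye(y)$. The explicit coefficients of $U_N$ show that $|U_N(i\xi)|$ is at
least a fixed multiple of $N\xi+N^5\xi^5$, and $\int|U_N|\,dy=2$.
Splitting the integral at $|y|=N^{-1/2}$ and using eq.~(\ref{e}), we get
\[
\int|ye|\,dy\le N^{-1/2}\int|e|\,dy
+\frac{2N^{1/2}}\pi\int_0^\infty\frac{\xi^3\,d\xi}{|U_N(i\xi)|}
=O(N^{-7/2}).
\]

By Jackson's theorem~\cite{T}, a function with Lipschitz third
derivative, such as $f_2$, is uniformly within $O(N^{-4})$ of a
polynomial of degree less than $N$. The zeros of $U_N$ are the Gauss
nodes for the weight $\sqrt{1-y^2}$. The interpolant $\tilde u$ of any
function $u$ therefore obeys
$\int\tilde u^2\sqrt{1-y^2}\,dy\le\frac\pi2\max u^2$, and the Schwarz
inequality gives $\int|\tilde u|\,dy\le\frac\pi{\sqrt2}\max|u|$. So $f_2$
contributes $O(N^{-4})$. The three terms together give
$\int|f-b|\,dy=4\pi^3\gamma^3/N^3+O(N^{-7/2})$, and (D) is proved.

With the perturbative function as input, the sums (\ref{opt}) converge to
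the contour improved value of ref.~\cite{P} at any coupling. With an
exact function of bounded density, the same sums converge to the physical
width. Applying (D) to the difference between the exact $d$ and an
approximation $d^{\rm th}\in{\cal A}_\lambda(M^{\rm th})$, we obtain
\be\label{DV}
\Big|r_H-I_w[d^{\rm th}]-\sum_{k<N}b_k(\rho_k-\rho_k^{\rm th})\Big|
\le(M+M^{\rm th})\int_{-1}^1|f-b|\,dy .
\ee
The whole error of the contour formula, including the duality violation,
is thereby expressed through deviations at one spacelike point, up to an
explicit remainder of order $N^{-3}$. The rates are collected in Table~2.

A remark on the scope of these results is needed. The bounds refer to the
worst spectral density, and with the few derivatives that perturbation
theory can supply they are too wide to improve the numerical value of
$\alpha_s$. The divergence of the spacelike series with coefficients
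$a_i$ is a separate problem, and derivatives of high order require
nonperturbative input. For lattice data, polynomial approximation of the
kernel and numerical bounds from positivity are already in
use~\cite{lat}. Statement (D) is an analytic counterpart of those methods
for derivative data, with an explicit rule and the exact asymptotic
constant.

To summarize, the corrections due to analytic continuation can be summed
in the exact theory. The dispersion relation alone makes their series
converge to the physical moments, and $m_\tau$ is the only scale at which
the series for the width converges for every spectral density. For
densities bounded by $M$, its worst error is asymptotically
$24\pi M\ln N/N^3$. The rearrangement (\ref{opt}) lowers this to the best
possible value, $4\pi^3M/N^3$.

\newpage
\noindent
Table 1. The first coefficients of the series (\ref{ser}) for the width.
\[
\begin{array}{ll}
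\hline
k&\kappa_k\\ \hline
0&1\\
1&-19/12\\
2&265/144-\pi^2/6\\
3&-3355/1728+19\pi^2/72\\
4&41041/20736-265\pi^2/864+\pi^4/120\\ \hline
\end{array}
\]

\vskip 0.6cm\noindent
Table 2. The error in $r_H$ after $N$ terms, for large $N$.
\begin{center}
\begin{tabular}{lll}
\hline
input&summation&error\\ \hline
$\|r\|<\infty$&(\ref{ser})&$O(N^{-2})$\\
$r$ of class $C^p$ near $m_\tau^2$&(\ref{ser})&$O(N^{-2-p})$\\
$|r|\le M$, worst case&(\ref{ser})&$24\pi M\ln N/N^3$\\
$|r|\le M$, worst case&(\ref{opt}), $\lambda=0$&$4\pi^3M/N^3$\\
${\cal A}_\lambda(M)$, worst case&(\ref{opt})&$4\pi^3\gamma^3M/N^3$\\
\hline
\end{tabular}
\end{center}

\end{document}
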